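\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
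\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Stable naive convex cocompactness]{Stable naive convex cocompactness and reflections in Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel asked whether the interior of the set of naively convex cocompact representations of a group into $\PGL(d,\R)$ consists of convex cocompact representations.
We settle this question in every dimension: the answer is positive for $d\leq 3$ and negative for $d\geq 4$.
For each $d\geq 5$ we construct an open set of Zariski-dense naively convex cocompact representations of a group which has no convex cocompact representation in any dimension.
For each $d\geq 7$ we also give Zariski-dense counterexamples in which the group is a word hyperbolic Coxeter group.
These are stably quasi-isometric embeddings and are not limits of Anosov representations.
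\end{abstract}

\maketitle

\section{Introduction}

A properly convex domain of real projective space carries a canonical distance, the Hilbert metric, and many notions from the theory of Kleinian groups make sense for its discrete groups of automorphisms.
Convex cocompactness was brought to this setting by Danciger, Gu\'eritaud and Kassel \cite{DGK} and by Zimmer \cite{Zimmer}.
It covers the holonomy groups of closed convex projective manifolds, and for word hyperbolic groups it is closely tied to the Anosov representations of Labourie \cite{Labourie} and Guichard--Wienhard \cite{GW}.

The literal translation of the Kleinian definition is called \emph{naive} convex cocompactness.
It can be lost under arbitrarily small deformations.
The stronger notion adopted in \cite{DGK} is open, and it is natural to wonder whether it is exactly the stable part of the naive one.
In this paper we determine the dimensions in which this is so.

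\subsection{Two notions of convex cocompactness}
Let $V$ be a real vector space of dimension $d\geq 2$.
A \emph{properly convex domain} is a non-empty open subset $\Omega\subset\PP V$ which is convex and bounded in some affine chart.

\begin{definition}[{\cite[Definitions 1.9 and 1.11]{DGK}}]
Let $\Gamma$ be an infinite discrete subgroup of $\PGL(V)$.
\begin{enumerate}
\item $\Gamma$ is \emph{naively convex cocompact} if it preserves a properly convex domain $\Omega$ and acts cocompactly on a non-empty closed convex subset of $\Omega$.
\item $\Gamma$ is \emph{convex cocompact} if this holds for some $\Omega$, with the closed convex subset equal to the convex hull in $\Omega$ of the \emph{full orbital limit set}. The latter is the set of accumulation points in $\partial\Omega$ of all the orbits $\Gamma x$, $x\in\Omega$.
\end{enumerate}
A representation is \emph{(naively) convex cocompact} if it is faithful and its image is (naively) convex cocompact.
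\end{definition}

Convex cocompact representations form an open set \cite[Theorem 1.16]{DGK}.
They therefore lie in the interior of the set of naively convex cocompact ones.

\begin{question*}[{\cite[Question A.5]{DGK}}]
In $\Hom(\Gamma,\PGL(V))$, does the interior of the set of naively convex cocompact representations consist of convex cocompact representations?
\end{question*}

We call the points of this interior \emph{stably naively convex cocompact}.
For representations of Coxeter groups as reflection groups, Danciger, Gu\'eritaud, Kassel, Lee and Marquis proved that the two notions of convex cocompactness agree \cite{DGKLM}.
In general they differ.
The standard example is the diagonal action of a group on the join of two copies of a domain that it divides, see \cite{DGK,IZflat}.
Strongly irreducible examples were obtained from it in \cite[Theorem 1.18]{DGKcomb} by forming free products.
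These results do not address stability, which is what the question is about.

\begin{theoremIntro}[Theorems \ref{thm:low} and \ref{thm:product}]\label{thm:A}
If $d\leq 3$, then every stably naively convex cocompact representation of an infinite finitely generated group into $\PGL(d,\R)$ is convex cocompact.
For every $d\geq 4$ this is false.
\end{theoremIntro}

For the positive statement we study degenerating sequences of automorphisms of a plane domain.
They reduce the problem to virtually cyclic groups acting on a triangle.

\subsection{Zariski-dense counterexamples}
One might hope to recover a positive answer by assuming irreducibility, or by asking only that convex cocompact representations be dense in the interior.
The next result rules out both.
We write $W_k$ for the free product of $k$ copies of $\Z/2\Z$.

\begin{theoremIntro}[Theorem \ref{thm:product}]\label{thm:B}
Let $d\geq 5$, let $k$ be large enough, and let $\Gamma=(\Z\times W_3)*W_k$.
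Then $\Hom(\Gamma,\PGL(d,\R))$ has a non-empty open subset consisting of naively convex cocompact representations with Zariski-dense image.
However, $\Gamma$ has no convex cocompact representation in any dimension.
\end{theoremIntro}

The obstruction here is the centralizer $\Z\times W_3$, through a theorem of Islam and Zimmer \cite{IZ}.
The same centralizer is responsible for stability: the commutation relations prevent a multiple eigenvalue from splitting.

\subsection{Word hyperbolic counterexamples}
A word hyperbolic group has no such centralizers.
For these groups we use local rigidity instead.
Let $T$ be the group generated by the reflections in the sides of a hyperbolic triangle with angles $\pi/2$, $\pi/3$, $\pi/7$.

\begin{theoremIntro}[Theorem \ref{thm:hyperbolic}]\label{thm:C}
Let $d\geq 7$, let $k$ be large enough, and let $\Gamma$ be the word hyperbolic Coxeter group $T*W_k$.
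Then $\Hom(\Gamma,\PGL(d,\R))$ has a non-empty open subset in which every representation
\begin{enumerate}
\item is naively convex cocompact, is a quasi-isometric embedding, and has Zariski-dense image;
\item is not convex cocompact, and is not $P_j$-Anosov for any $1\leq j\leq d-1$.
\end{enumerate}
\end{theoremIntro}

Bochi, Potrie and Sambarino asked whether stably quasi-isometric embeddings are Anosov \cite{BPS}.
Tsouvkas gave Zariski-dense examples, in all sufficiently large dimensions, which are not even limits of Anosov representations \cite{Tsouvkas}.
The idea of making a rigid group a free factor appears in his work.
What Theorem \ref{thm:C} adds is a cocompact convex set which survives every small deformation.

\subsection{Reflections in caps}
Theorems \ref{thm:B} and \ref{thm:C} come from one construction.
Suppose that a group $H$ acts cocompactly on a convex subset of $\Omega$.
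We cut small caps off $\Omega$ by hyperplanes and adjoin a reflection in each of these hyperplanes.
The resulting free product is naively convex cocompact (Lemma \ref{lem:cap}).
This is an elementary instance of Vinberg's method \cite{Vinberg}, and a relative of the general combination theorems of \cite{DGKcomb}.

The issue is to keep the caps disjoint from their infinitely many translates when the representation of $H$ is deformed.
The openness theorem of \cite{DGK} does not apply to $H$, so it provides no nearby domain.
We build invariant domains directly, in such a way that a strictly convex piece of their boundary does not move at all.
All the caps are cut from this piece.

\begin{remark*}
Our Zariski-dense examples are free products with torsion.
We do not know the answer to the question for free groups, nor for irreducible representations into $\PGL(4,\R)$.
\end{remark*}

\subsection{Structure of the paper}
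Section \ref{sec:prelim} fixes notation and states the results that we quote.
Section \ref{sec:low} treats the dimensions $d\leq 3$.
In Section \ref{sec:caps} we prove the cap lemma and deduce a criterion for stability.
We apply it to $\Z\times W_3$ in Section \ref{sec:product}, which gives Theorem \ref{thm:B} and completes Theorem \ref{thm:A}.
We apply it to $T$ in Section \ref{sec:hyperbolic}, which gives Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones and the Hilbert metric}
A \emph{cone} is a subset of $V\setminus\{0\}$ invariant under positive scalars.
A \emph{sharp cone} is a non-empty open convex cone $O$ whose closure $\ov O\subset V$ contains no line.
The properly convex domains are the sets $\Omega=\PP(O)$ with $O$ sharp.
Every element of the group $\Aut(\Omega)$ of projective automorphisms of $\Omega$ has a lift to $\GL(V)$ preserving $O$.
A ray of $\ov O$ is \emph{exposed} if it is the zero set in $\ov O$ of a linear form that is non-negative on $O$.

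Write $v\leq w$ when $w-v\in\ov O$, and let $M(v/w)\coloneqq\inf\{\lambda>0\mid v\leq\lambda w\}$ for $v,w\in O$.
The \emph{Hilbert metric} is
\[d_\Omega([v],[w])\coloneqq\log\big(M(v/w)\,M(w/v)\big).\]
It is proper and invariant under $\Aut(\Omega)$, and projective segments are geodesics.
The group $\Aut(\Omega)$ is closed in $\PGL(V)$ and acts properly on $\Omega$.

\begin{definition}[Cocompact pair]
Let $H$ be a group, possibly finite, acting linearly on $V$.
Assume that the induced map $H\to\PGL(V)$ is injective with discrete image.
A \emph{cocompact pair} for $H$ is a pair $(O,K)$ of $H$-invariant cones such that $O$ is sharp, $K\subset O$ is non-empty, convex and closed in $O$, and $\PP(K)/H$ is compact.
\end{definition}

If $H$ is infinite and has a cocompact pair, then $H\to\PGL(V)$ is naively convex cocompact.
The following two facts are well known.

\begin{lemma}\label{lem:basic}
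Let $(O,K)$ be a cocompact pair for $H$.
\begin{enumerate}
\item For every finite set $S\subset O$ there is a cocompact pair $(O,K')$ for $H$ with $S\subset K'$.
\item The map $H\to\PGL(V)$ is a quasi-isometric embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K'$ be the set of $v\in O$ for which there is $y\in K$ with $y\leq v\leq e^ry$.
It is a convex cone, and $\PP(K')$ is the closed $r$-neighborhood of $\PP(K)$.
Since $d_\Omega$ is proper, $\PP(K')/H$ is compact.
Take $r$ large.

(2) Fix $o\in K$ and a norm on $V$.
As $O$ is open, there is $c>0$ with $M(v/o)\leq c\lVert v\rVert$ for all $v\in O$.
Since $M(o/ho)=M(h^{-1}o/o)$, we get
\[d_\Omega([o],h[o])\leq\log(\lVert h\rVert\,\lVert h^{-1}\rVert)+2\log(c\lVert o\rVert).\]
By the \v{S}varc--Milnor lemma applied to $\PP(K)$, the left side grows at least linearly with the word length of $h$.
\end{proof}

\subsection{Two obstructions to convex cocompactness}

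\begin{theorem}[Islam--Zimmer, centralizer theorem of \cite{IZ}]\label{thm:IZ}
Let $\Gamma<\PGL(V)$ be convex cocompact, with domain $\Omega$, and let $A<\Gamma$ be an infinite abelian subgroup.
Then there is a subspace $V'\subset V$ such that $\Omega\cap\PP V'$ is non-empty and invariant under the centralizer of $A$ in $\Gamma$, with compact quotient.
\end{theorem}

\begin{theorem}[{Danciger--Gu\'eritaud--Kassel \cite[Theorem 1.15]{DGK}}]\label{thm:DGK}
A convex cocompact representation of a word hyperbolic group is $P_1$-Anosov.
\end{theorem}

We use only one property of Anosov representations, for which see \cite{GW}.
Let $\lambda_1\geq\dots\geq\lambda_d$ denote the moduli of the eigenvalues.
If $\rho$ is $P_j$-Anosov, then $\lambda_j(\rho(\gamma))>\lambda_{j+1}(\rho(\gamma))$ for every $\gamma$ of infinite order.

\subsection{Reflections}\label{subsec:refl}
Let $\cR\coloneqq\{(q,\alpha)\in V\times V^*\mid\alpha(q)=-2\}$.
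This is a connected real analytic manifold.
A point $(q,\alpha)\in\cR$ defines the \emph{reflection}
\[s(v)=v+\alpha(v)q .\]
An involution of $\PGL(V)$ close to $[s]$ lifts to an involution of $V$ close to $s$.
This lift has the same trace as $s$, so it is the reflection defined by a point of $\cR$ close to $(q,\alpha)$.

\begin{lemma}[Generic reflections]\label{lem:dense}
There is $k_0(d)\geq 2$ such that for each $k\geq k_0(d)$ there is a dense open set $\cZ\subset\cR^k$ with the following property.
Every infinite subgroup of $\PGL(V)$ containing the $k$ reflections defined by a point of $\cZ$ is Zariski-dense.
\end{lemma}

\begin{proof}
Each transvection is a product of two reflections, so the group generated by all reflections contains $\SL(V)$.
The adjoint representation of $\SL(V)$ is absolutely irreducible.
By Burnside's theorem there are therefore finitely many reflections $s_1,\dots,s_{k_0}$ such that the $\Ad(s_i)$ generate the algebra $\End(\mathfrak{sl}(V))$.

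For $k\geq k_0$, let $\cZ\subset\cR^k$ be the set of tuples whose reflections generate this algebra.
It is non-empty, and its complement is defined by the vanishing of polynomials.
Hence it is open and dense.
Consider an infinite group containing the reflections of a point of $\cZ$.
The Lie algebra of its Zariski closure is a non-zero subspace of $\mathfrak{sl}(V)$ invariant under every $\Ad(s_i)$, so it equals $\mathfrak{sl}(V)$.
\end{proof}

\section{Domains of dimension at most two}\label{sec:low}

In this section we prove the positive half of Theorem \ref{thm:A}.

\subsection{Degenerating automorphisms}
Let $O$ be a sharp cone, $\Omega=\PP(O)$, and let $\Gamma<\Aut(\Omega)$ be infinite and discrete.
Take a sequence of distinct elements of $\Gamma$, and lift them to matrices $\gamma_n$ of norm one preserving $O$.
We call any subsequential limit $\tau\in\End(V)$ a \emph{degeneration} of $\Gamma$.

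A degeneration is non-zero and maps $O$ into $\ov O$.
It is singular because $\Gamma$ is discrete.
Its kernel misses $O$.
Indeed, if $\tau v=0$ with $v\in O$, then $\pm\tau w\in\ov O$ for all small $w$, which forces $\tau=0$.
Consequently the full orbital limit set consists of the points $[\tau v]$, where $\tau$ is a degeneration and $v\in O$.

\begin{lemma}\label{lem:rankone}
Suppose that $\Gamma$ acts cocompactly on a non-empty closed convex set $C\subset\Omega$.
If $C=\Omega$, or if all degenerations of $\Gamma$ have rank one, then $\Gamma$ is convex cocompact.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the full orbital limit set.
By cocompactness, every point of $\ov C\cap\partial\Omega$ is a limit of points $[\gamma_nv_n]$ with $v_n\to v\in O$ and $\gamma_n$ converging to a degeneration $\tau$.
This limit is $[\tau v]$, so $\ov C\cap\partial\Omega\subset\Lambda$.

The reverse inclusion is clear if $C=\Omega$.
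If $\tau$ has rank one, then $[\tau v]$ does not depend on $v\in O$.
We may then take $[v]\in C$, which gives $[\tau v]\in\ov C$.

Thus $\Lambda=\ov C\cap\partial\Omega$ in both cases.
Its convex hull in $\Omega$ is a closed invariant subset of $C$, and so has compact quotient.
It remains to see that the hull is not empty.
Take segments in $C$ of Hilbert length tending to infinity, and translate their midpoints into a compact subset of $C$.
A limit of these segments meets $\Omega$ and has both endpoints in $\Lambda$.
\end{proof}

The next lemma is proved by Benz\'ecri's rescaling argument \cite{Benzecri}.

\begin{lemma}\label{lem:ranktwo}
If $d=3$ and $\Gamma$ has a degeneration of rank two, then $\Omega$ is a triangle.
\end{lemma}

\begin{proof}
Let $\gamma_n\to\tau$ have rank two, and let $P$ be the image of $\tau$.
The set $\tau(O)$ is open in $P$, and it lies in $\partial O$ because the action on $\Omega$ is proper.
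Hence $P\cap O=\emptyset$.
Choose coordinates in which
\[P=\{x_3=0\},\qquad P\cap\ov O=\{x_1\geq0,\ x_2\geq 0,\ x_3=0\},\qquad O\subset\{x_3>0\}.\]
Let $Q$ be the open positive octant.
Fix $y\in O$ and let $\varepsilon_n\to0$ be the third coordinate of $\gamma_ny$.
Put $g_n=\diag(1,1,1/\varepsilon_n)$ and $h_n=g_n\gamma_n$.

The first two rows of $h_n$ converge to those of $\tau$.
The third row is positive on $O$ and takes the value $1$ at $y$, so it stays bounded.
Along a subsequence we thus have $h_n\to h$, with $h(O)\subset\ov Q$ and $hy\in Q$.

Every compact subset of $Q$ lies in $h_n(O)=g_n(O)$ for $n$ large.
Indeed, for $x$ in this subset, $g_n^{-1}x$ is the sum of a positive multiple of $y$ and a point of $P\cap\ov O$.
Given $w\in Q$, choose $m>0$ with $m\,hy-w\in Q$, and put $v_n=h_n^{-1}w$.
For large $n$ both $v_n$ and $my-v_n$ lie in $O$.
Since $O$ is sharp, $(v_n)$ is bounded, and so $w\in h(\ov O)$.
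It follows that $h$ is invertible and $h(O)=Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} for $d\leq3$}

\begin{theorem}\label{thm:low}
If $d\leq3$, then every stably naively convex cocompact representation $\rho$ of an infinite finitely generated group into $\PGL(d,\R)$ is convex cocompact.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the image of $\rho$, acting cocompactly on a non-empty closed convex subset of $\Omega$.
By Lemmas \ref{lem:rankone} and \ref{lem:ranktwo}, we may assume that $d=3$ and that $\Omega$ is the triangle $\{x_1,x_2,x_3>0\}$.
Then $\Aut(\Omega)=A\rtimes S_3$, where $A\cong\R^2$ is the group of positive diagonal matrices modulo scalars.
If $\Gamma\cap A$ has rank two, then $\Gamma$ acts cocompactly on $\Omega$ and Lemma \ref{lem:rankone} applies.
So assume that $\Gamma\cap A=\langle\gamma\rangle$.
Every element of $\Gamma$ conjugates $\gamma$ to $\gamma^{\pm1}$.

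\textbf{Case 1: the eigenvalues of $\gamma$ are distinct.}
Write $\gamma=\diag(a_1,a_2,a_3)$ with $a_1>a_2>a_3$, and $a_2=a_1^\theta a_3^{1-\theta}$ with $0<\theta<1$.
The function
\[f=\lvert x_2\rvert\,x_1^{-\theta}x_3^{\theta-1}\]
on $\{x_1,x_3>0\}$ is $\gamma$-invariant.
An element $\delta\in\Gamma\setminus A$ must exchange the first and third vertices and invert $\gamma$.
In that case $\theta=1/2$, and $\delta$ multiplies $f$ by a positive constant.
This constant is $1$ because $\delta^2\in\langle\gamma\rangle$.

So $\Gamma$ preserves the properly convex domain $\{f<1\}$, which is not a triangle, and acts cocompactly on the segment $\{f=0\}$.
By Lemmas \ref{lem:rankone} and \ref{lem:ranktwo}, it is convex cocompact.

\textbf{Case 2: two eigenvalues of $\gamma$ coincide.}
We show that this contradicts stability.
We may assume that $\gamma=\diag(a,a,1)$ with $a>1$.
It is not conjugate to its inverse in $\PGL(3,\R)$, so it is central in $\Gamma$.
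Recall the Perron--Frobenius theorem: if $g$ preserves a sharp cone, then the spectral radius of $g$ is an eigenvalue of $g$, and likewise for $g^{-1}$.

If $\Gamma=\langle\gamma\rangle$, compose $\gamma$ with a small rotation of the plane $\{x_3=0\}$.
The eigenvalues of largest modulus become non-real, so no properly convex domain is preserved.

Otherwise $\Gamma=\langle\gamma,\delta\rangle$, where $\delta$ exchanges the first two vertices.
Lift $\Gamma$ to matrices fixing the third basis vector.
After multiplying $\delta$ by a power of $\gamma$ and changing the basis of the plane $\{x_3=0\}$, we have $\delta=\diag(\mu,-\mu,1)$ with $\mu>1$.
The formula
\[\rho_t(g)=g\cdot\diag(1,\lvert\det g\rvert^{t},1)\]
defines a deformation of the inclusion of $\Gamma$.
For $t>0$, the eigenvalues of $\rho_t(\delta)$ of largest and smallest modulus are $-\mu^{1+2t}$ and $1$.
They have opposite signs, so neither of the matrices $\pm\rho_t(\delta)$ preserves a sharp cone.
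\end{proof}

\section{Reflections in caps}\label{sec:caps}

We now describe the construction behind the counterexamples, first for one representation and then for all nearby ones.

\subsection{The cap lemma}

\begin{lemma}[Cap lemma]\label{lem:cap}
Let $(O,K)$ be a cocompact pair for $H$.
Let $k\geq2$, and let $(q_1,\alpha_1),\dots,(q_k,\alpha_k)\in\cR$ with $q_i\in O$.
Define the \emph{caps}
\[A_i\coloneqq\{v\in O\mid\alpha_i(v)\leq0\},\]
and assume that the sets $hA_i$, for $h\in H$ and $1\leq i\leq k$, are pairwise disjoint.
Let $\Gamma=H*W_k$ act on $V$, with the generators of $W_k$ acting by the corresponding reflections $s_i$.
Put
\[D\coloneqq\{v\in O\mid\alpha_i(hv)\geq0\text{ for all $h\in H$ and all $i$}\},\]
and define $D^\circ$ by the strict inequalities.
Then:
\begin{enumerate}
\item $\Gamma$ has a cocompact pair $(O',K')$ with $O'=\Gamma D\subset O$;
\item $D^\circ$ is open and non-empty;
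\item every $w\neq1$ in the kernel $W$ of $\Gamma\to H$ satisfies $wD^\circ\cap D^\circ=\emptyset$, and $wv-v\in\ov O$ for all $v\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic} we may assume that $q_i\in K$.
For $j=(h,i)$ write $q_j=hq_i$, $\alpha_j=\alpha_i\circ h^{-1}$, $s_j=hs_ih^{-1}$ and $A_j=hA_i$.
Then $\Gamma=W\rtimes H$, and $W$ is the free product of the groups $\langle s_j\rangle$.

\textbf{Step 1: The caps are locally finite in $O$.}
Suppose that $v_n\to v\in O$ with $v_n\in A_{j_n}$ and the $j_n$ distinct.
Along a subsequence, $\alpha_{j_n}/\lVert\alpha_{j_n}\rVert$ converges to a non-zero form $\beta$ with $\beta(v)\leq0$.
Since $O$ is open, some $v'\in O$ has $\beta(v')<0$.
This point lies in $A_{j_n}$ for all large $n$, contradicting disjointness.

Hence $D^\circ$ is open.
The connected set $K$ meets at least two caps, so it is not covered by the caps.
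Thus $K\cap D^\circ\neq\emptyset$, and (2) holds.

\textbf{Step 2: Ping-pong.}
Let $v\in O$ with $\alpha_j(v)\geq0$.
Then $s_jv=v+\alpha_j(v)q_j$ lies in $O$ and $\alpha_j(s_jv)=-\alpha_j(v)$.
So $s_jv\in A_j$, and therefore $\alpha_l(s_jv)>0$ for every $l\neq j$.
By induction, for a reduced word $w=s_{j_1}\cdots s_{j_m}$ with $m\geq1$ and for $v\in D$,
\begin{equation}\label{eq:pingpong}
wv\in A_{j_1}\qquad\text{and}\qquad wv-v\in K\cup\{0\}.
\end{equation}
Moreover $\alpha_{j_1}(wv)<0$, unless $m=1$ and $\alpha_{j_1}(v)=0$.

This proves (3).
It also shows that an element of $\Gamma$ outside $H$ moves the open set $\PP(D^\circ)$ off itself.
Since $H\to\PGL(V)$ is injective with discrete image, so is $\Gamma\to\PGL(V)$.

Set $O'=WD$ and $K'=W(K\cap D)$.
These cones are $\Gamma$-invariant, and \eqref{eq:pingpong} gives $O'\subset O$ and $K'\subset K$.

\textbf{Step 3: $O'$ is open and $K'$ is closed in $O'$.}
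By Step 2, the tile $D$ meets another tile $wD$ only when $w=s_j$ for some $j$, and then only along $\{\alpha_j=0\}$.
In particular $D^\circ$ meets no other tile.
A point $v\in D\setminus D^\circ$ has $\alpha_j(v)=0$ for exactly one $j$.
By Step 1 it has an $s_j$-invariant neighborhood in $O$ that meets no cap other than $A_j$.
This neighborhood is contained in $D\cup s_jD$ and meets no further tile.

So $O'$ is open and the tiles are locally finite in $O'$.
Each $w(K\cap D)$ is closed in $O'$, hence so is $K'$.

\textbf{Step 4: Convexity.}
We show by induction on the length of $w\in W$ that $[x,y]\subset O'$ for $x\in D$ and $y\in wD$.
For $w=1$ this is the convexity of $D$.
Otherwise write $w=s_jw'$ with $w'$ shorter.
By \eqref{eq:pingpong} we have $\alpha_j(y)\leq0\leq\alpha_j(x)$, so $\alpha_j$ vanishes at some $p\in[x,y]\subset O$.
Since $p\in A_j$, it lies in no other cap, and thus $p\in D$ and $[x,p]\subset D$.
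By induction $[p,s_jy]\subset O'$.
Applying $s_j$, which fixes $p$, gives $[p,y]\subset O'$.

If $x$ and $y$ belong to $K'\subset K$, then $p\in K\cap D$.
So the same induction shows that $K'$ is convex.

Finally, $O'$ is sharp because it lies in $O$.
The quotient $\PP(K')/\Gamma$ is a continuous image of the compact space $\PP(K\cap D)/H$.
This proves (1).
\end{proof}

\subsection{Small caps}
A small cap depends only on the shape of the cone near it.

\begin{lemma}\label{lem:small}
Let $O_*$ be a sharp cone, and let $\cN$ be an open cone meeting at least $k$ exposed rays of $\ov{O_*}$.
Let $\cU\subset\cR^k$ be the set of tuples $(q_i,\alpha_i)$ such that $q_i\in O_*$ and the sets
\[\widehat A_i\coloneqq\{v\in\ov{O_*}\setminus\{0\}\mid\alpha_i(v)\leq0\}\]
are pairwise disjoint and contained in $\cN$.
\begin{enumerate}
\item The set $\cU$ is open and non-empty.
\item Let $O$ be a sharp cone with $O\cap\cN=O_*\cap\cN$. For every tuple in $\cU$ we have $q_i\in O$ and $\{v\in O\mid\alpha_i(v)\leq0\}\subset\widehat A_i$.
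\end{enumerate}
\end{lemma}

\begin{proof}
(1) Openness follows from the compactness of $\PP(\ov{O_*})$.
Let $\beta_1,\dots,\beta_k$ expose distinct rays in $\cN$, and let $\ell$ be a linear form positive on $\ov{O_*}\setminus\{0\}$.
Take $\alpha_i=\beta_i-\varepsilon\ell$.
As $\varepsilon\to0^+$, the set $\widehat A_i$ shrinks to the $i$-th ray.
The form $\alpha_i$ is negative somewhere on $O_*$, which provides $q_i$.

(2) We have $q_i\in O_*\cap\cN\subset O$.
Let $A=\{v\in O\mid\alpha_i(v)\leq0\}$.
The set $A\cap\cN=A\cap\widehat A_i$ contains $q_i$, and is both open and closed in the convex set $A$.
So it equals $A$.
\end{proof}

We will use the following cones $O_*$.
Let $U=\R^3$, and let
\[L\coloneqq\Big\{u\in U\Bigm| u_3>\sqrt{u_1^2+u_2^2}\Big\},\qquad\psi(u)\coloneqq\sqrt{u_3^2-u_1^2-u_2^2}.\]
The function $\psi$ satisfies $\psi(u+u')\geq\psi(u)+\psi(u')$ on $L$, with equality only for proportional vectors.

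\begin{lemma}[Model cones]\label{lem:model}
Let $(L_1,\psi_1)$ be either $(L,\psi)$ or the half-line $\R_{>0}$ with $\psi_1(x)=x$.
Let $N$ be a Euclidean space.
Then
\[O_*\coloneqq\Big\{(x,u,n)\in L_1\times L\times N\Bigm|\lvert n\rvert<\big(\sqrt{\psi_1(x)}+\sqrt{\psi(u)}\big)^2\Big\}\]
is a sharp cone.
Every $(x,u,n)\in L_1\times L\times N$ for which the two sides of this inequality are equal spans an exposed ray of $\ov{O_*}$.
\end{lemma}

\begin{proof}
Denote the right side of the inequality by $G(w)$, where $w=(x,u)$.
The function $(s,t)\mapsto s+t+2\sqrt{st}$ on $\R_{>0}^2$ is strictly increasing in each variable.
It is also superadditive, with equality only for proportional pairs.
Hence $G$ is superadditive on $L_1\times L$, with equality only for proportional vectors.
It is homogeneous of degree one, so it is concave and $O_*$ is convex.
The closure of $O_*$ contains no line, because $L_1\times L$ is sharp and $G$ extends continuously to its closure with $G(0)=0$.

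Let $w\in L_1\times L$.
If $w'\in L_1\times L$ is not proportional to $w$, then
\[G(w)+G(w')<G(w+w')\leq G(w)+dG_w(w'),\]
so $G(w')<dG_w(w')$.
If $w'$ lies in the boundary of $L_1\times L$ and is non-zero, we apply this to $w+w'$.
Using $dG_w(w)=G(w)$ and superadditivity, we again get $G(w')<dG_w(w')$.

Now suppose that $\lvert n\rvert=G(w)$.
The linear form
\[(w',n')\mapsto dG_w(w')-\langle n,n'\rangle/\lvert n\rvert\]
is then non-negative on $\ov{O_*}$, and vanishes there exactly on the ray through $(w,n)$.
\end{proof}

\subsection{A criterion for stability}

\begin{definition}[Window]\label{dfn:window}
Let $H$ be a finitely generated group and let $\rho_0\colon H\to\PGL(V)$ be a representation.
A \emph{window} for $\rho_0$ consists of a sharp cone $O_*$ and an open cone $\cN$ with the following properties.
\begin{enumerate}
\item[(W1)] $\cN$ meets infinitely many exposed rays of $\ov{O_*}$.
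\item[(W2)] Given a neighborhood of the identity in $\GL(V)$, every $\rho$ close enough to $\rho_0$ can be conjugated by an element of this neighborhood and then lifted to a linear action of $H$ which has a cocompact pair $(O,K)$ and satisfies
\[O\cap\cN=O_*\cap\cN\qquad\text{and}\qquad h\cN\cap\cN=\emptyset\ \text{ for all }h\neq1.\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that $\rho_0\colon H\to\PGL(V)$ has a window, and let $k\geq k_0(d)$.
Then $\rho_0$ extends to a representation $\rho_1$ of $H*W_k$ such that every representation close enough to $\rho_1$ is naively convex cocompact and has Zariski-dense image.
\end{proposition}

\begin{proof}
Let $\cU$ be given by Lemma \ref{lem:small} for the window, and $\cZ$ by Lemma \ref{lem:dense}.
The set $\cU\cap\cZ$ is open and non-empty.
Define $\rho_1$ on $W_k$ by the reflections of one of its points.

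Let $\rho$ be close to $\rho_1$.
Conjugate it by an element close to the identity so that its restriction to $H$ has a lift as in (W2).
By Section \ref{subsec:refl}, the generators of $W_k$ then act by reflections defined by a point of $\cU\cap\cZ$.
By Lemma \ref{lem:small}~(2), the points $q_i$ lie in $O$, and the caps $A_i$ of $O$ are pairwise disjoint and contained in $\cN$.
The $H$-translates of $\cN$ are pairwise disjoint, so all the sets $hA_i$ are pairwise disjoint.
Lemma \ref{lem:cap} shows that $\rho$ is naively convex cocompact.
Its image is infinite, hence Zariski-dense by Lemma \ref{lem:dense}.
\end{proof}

\section{A stable centralizer and proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:product}

In this section $d\geq4$ and $H=\langle z\rangle\times W_3$, with $z$ of infinite order.
We write $V=\R\oplus U\oplus N$, where $N$ is a Euclidean space of dimension $d-4$.

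\subsection{The action of $W_3$ on $U$}\label{subsec:W3}
Every boundary ray of $L$ is exposed.
Apply Lemma \ref{lem:small} in $U$, with $O_*=L$, $\cN=U\setminus\{0\}$ and $k=3$.
Fix a tuple $(q_i,\alpha_i)$ in the resulting open set such that $q_1,q_2,q_3$ are linearly independent.

Lemma \ref{lem:cap} applies to this tuple and to all nearby ones, with the trivial group and the pair formed by $L$ and a ray.
For each such tuple it gives a cocompact pair $(O_U,K_U)$ for $W_3$, with $O_U=W_3D\subset L$.
Fix a non-empty open cone $B\subset L$ that lies in $D^\circ$ for all tuples close to the chosen one.

For each such tuple, define
\[\varphi\colon O_U\to\R,\qquad\varphi(u)\coloneqq\inf_{w\in W_3}\psi(wu).\]
This function is $W_3$-invariant, concave and homogeneous of degree one.
For $u\in D$ we have $wu-u\in\ov L$, so $\psi(wu)\geq\psi(u)$.
Therefore
\begin{equation}\label{eq:phi}
0<\varphi\leq\psi\ \text{ on }O_U,\qquad\varphi=\psi\ \text{ on }B.
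\end{equation}
Being concave on an open convex set, $\varphi$ is continuous.

\subsection{The representation and its deformations}
Let $\rho_0\colon H\to\PGL(V)$ be induced by the following linear action.
The group $W_3$ acts on $U$ by the chosen reflections and trivially on $\R\oplus N$, and
\[z=\diag\big(200,\tfrac1{200}\Id_U,\Id_N\big).\]

\begin{lemma}[Normal form]\label{lem:normal}
After conjugation by an element close to the identity, every representation $\rho$ close to $\rho_0$ lifts to a linear action of the following form.
The group $W_3$ acts trivially on $\R\oplus N$, and on $U$ by reflections close to the chosen ones.
Moreover
\[z=\diag(a,\,b\Id_U,\,E),\qquad a\geq100,\quad0<b\leq\tfrac1{100},\quad\lVert E^{\pm1}\rVert\leq2.\]
\end{lemma}

\begin{proof}
Lift the images of the generators to matrices close to those of $\rho_0$, choosing involutions $r_1,r_2,r_3$ for the generators of $W_3$.
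Each commutator $[z,r_i]$ is a scalar close to $1$ with determinant $1$, so it is trivial.
We thus obtain a linear action of $H$.

The spectrum of $z$ falls into three clusters, and the corresponding spectral subspaces are close to $\R$, $U$ and $N$.
After a conjugation close to the identity they are equal to $\R$, $U$ and $N$.
The $r_i$ commute with $z$, so they preserve these subspaces.
On $\R\oplus N$ they are involutions close to the identity, hence trivial.
On $U$ they are reflections, defined by a tuple $(q_i,\alpha_i)$ close to the chosen one.

It remains to see that $z|_U$ is scalar.
Since it commutes with $r_i$, there is $b_i\in\R$ with $zq_i=b_iq_i$ and $\alpha_i\circ z=b_i\alpha_i$.
For $i\neq j$ the caps are disjoint, so $\alpha_i(q_j)\neq0$.
Computing $\alpha_i(zq_j)$ in two ways then gives $b_i=b_j$.
As the $q_i$ span $U$, we conclude that $z|_U=b\Id_U$.
\end{proof}

Let $O_*$ be the cone of Lemma \ref{lem:model} with $L_1=\R_{>0}$, and let
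\[\cN\coloneqq\big\{(x,u,n)\in V\bigm| u\in B,\ \tfrac12\psi(u)<x<2\psi(u),\ \lvert n\rvert<10\psi(u)\big\}.\]

\begin{proposition}\label{prop:product}
For $d\geq4$ the pair $(O_*,\cN)$ satisfies {\rm(W2)} for $\rho_0$.
For $d\geq5$ it is a window for $\rho_0$.
\end{proposition}

\begin{proof}
Suppose that $d\geq5$.
The points with $u\in B$, $x=\psi(u)$ and $\lvert n\rvert=4\psi(u)$ lie in $\cN$, and they span exposed rays by Lemma \ref{lem:model}.
So (W1) holds.

To prove (W2), consider an action as in Lemma \ref{lem:normal}.
Let $O_U$, $K_U$ and $\varphi$ be attached to it as in Section \ref{subsec:W3}.
For $m\in\Z$, define on $\R_{>0}\times O_U\times N$ the function
\[f_m(x,u,n)\coloneqq\Big(\sqrt{a^mx}+\sqrt{b^m\varphi(u)}\Big)^2-\lvert E^mn\rvert.\]
It is continuous, concave, homogeneous of degree one and $W_3$-invariant.
It satisfies $f_m\circ z=f_{m+1}$ and
\begin{equation}\label{eq:fm}
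f_m(x,u,n)\geq100^{\lvert m\rvert}\min\{x,\varphi(u)\}-2^{\lvert m\rvert}\lvert n\rvert.
\end{equation}
Set
\[O\coloneqq\{f_m>0\text{ for all }m\in\Z\},\qquad K\coloneqq\R_{>0}\times K_U\times\{0\}.\]

\textbf{Step 1: $(O,K)$ is a cocompact pair.}
Both cones are convex and $H$-invariant, and $K$ is a closed subset of $O$.
By \eqref{eq:fm}, all but finitely many $f_m$ are positive on any given compact set, so $O$ is open.
By \eqref{eq:phi}, the condition $f_0>0$ gives $O\subset O_*$, so $O$ is sharp.

Suppose that elements $z^{m_n}w_n$ of $H$ tend to the identity in $\PGL(V)$.
The action on $\PP U$ shows that $w_n=1$ for large $n$, and then $m_n=0$ for large $n$ because $a/b>1$.
Hence $H\to\PGL(V)$ is injective with discrete image.

Using $W_3$ and a rescaling, any point $(x,u,0)\in K$ can be moved so that $u$ lies in a fixed compact subset of $K_U$.
The element $b^{-1}z$ fixes $u$ and multiplies $x$ by $a/b$, so we can also arrange $1\leq x\leq a/b$.
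Thus $\PP(K)/H$ is compact.

\textbf{Step 2: The shape of $O$ in $\cN$.}
On $\cN$ we have $\varphi=\psi$ by \eqref{eq:phi}.
There, for $m\neq0$, inequality \eqref{eq:fm} gives
\[f_m\geq\big(\tfrac12\cdot100^{\lvert m\rvert}-10\cdot2^{\lvert m\rvert}\big)\psi(u)>0.\]
So $O\cap\cN$ is defined by the single condition $f_0>0$, and it equals $O_*\cap\cN$.

\textbf{Step 3: The translates of $\cN$.}
If $w\neq1$, then $wB\cap B=\emptyset$ by Lemma \ref{lem:cap}~(3), so $z^mw$ moves $\cN$ off itself.
The element $z^m$ multiplies $x/\psi(u)$ by $(a/b)^m$, and $a/b\geq10^4$.
So it also moves $\cN$ off itself when $m\neq0$.
\end{proof}

\subsection{Conclusion}
Together with Theorem \ref{thm:low}, the next statement proves Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:product}
Let $\Gamma_k=(\Z\times W_3)*W_k$ for $k\geq0$.
\begin{enumerate}
\item For $d\geq4$, the group $\Gamma_0$ has a stably naively convex cocompact representation into $\PGL(d,\R)$.
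\item For $d\geq5$ and $k\geq k_0(d)$, the space $\Hom(\Gamma_k,\PGL(d,\R))$ has a non-empty open subset consisting of naively convex cocompact representations with Zariski-dense image.
\item No $\Gamma_k$ has a convex cocompact representation, in any dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from (W2) in Proposition \ref{prop:product}.
Assertion (2) follows from Propositions \ref{prop:product} and \ref{prop:criterion}.

For (3), note that the centralizer of $z$ in $\Gamma_k$ is the free factor $\Z\times W_3$.
It has a subgroup of index two isomorphic to $\Z\times F_2$, where $F_2$ is free of rank two.
Suppose that $\Gamma_k$ has a convex cocompact representation.
By Theorem \ref{thm:IZ} with $A=\langle z\rangle$, the group $\Z\times F_2$ acts freely, properly and cocompactly on an open cell.
The cell has dimension two, since this is the cohomological dimension of $\Z\times F_2$.
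So $\Z\times F_2$ is the fundamental group of a closed aspherical surface.
This is impossible, because such a group is virtually abelian or has trivial center.
\end{proof}

\section{A rigid triangle group and proof of Theorem \ref{thm:C}}\label{sec:hyperbolic}

Let the triangle group $T=\langle r_1,r_2,r_3\rangle$ act on $U$ by hyperbolic isometries, preserving $L$ and $\psi$.
This action is absolutely irreducible and self-dual.
For $d\geq7$ we write $V=U\oplus U\oplus N$, where $N$ is a Euclidean space of dimension $d-6$.
Let $\rho_0\colon T\to\PGL(V)$ be induced by the diagonal action on $U\oplus U$ and the trivial action on $N$.

\subsection{Local rigidity}
We use Weil's theorem \cite{Weil}.
It says that if a representation of a finitely generated group into a Lie group has vanishing first cohomology with adjoint coefficients, then every nearby representation is conjugate to it by an element close to the identity.

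\begin{lemma}\label{lem:rigid}
We have $H^1(T,\mathfrak{sl}(V))=0$ for the adjoint action of $\rho_0$.
\end{lemma}

\begin{proof}
The module $\mathfrak{sl}(V)$ is a direct summand of $\End(V)$, which is a direct sum of copies of $\R$, $U$ and $\End(U)$.
Let $M$ be one of these three modules.
The group $T$ acts on the hyperbolic plane with finite stabilizers, and with a triangle as strict fundamental domain.
So $H^*(T,M)$ is the cohomology of the complex
\[0\longrightarrow\bigoplus_{i<j}M^{\langle r_i,r_j\rangle}\longrightarrow\bigoplus_iM^{r_i}\longrightarrow M\longrightarrow0.\]
Under the vertex group of order $4$, the space $U$ is a sum of three distinct characters.
Under those of orders $6$ and $14$, it is the sum of a trivial line and an absolutely irreducible plane.
This gives the following dimensions for the three terms $C^0$, $C^1$, $C^2$ of the complex, and the Euler characteristic $\chi$.
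\[
\begin{array}{c|ccc|c|c}
M&C^0&C^1&C^2&\chi&\dim H^0\\ \hline
\R&3&3&1&1&1\\
U&3&6&3&0&0\\
\End(U)&3+2+2&15&9&1&1
\end{array}
\]
In each case $\chi=\dim H^0$, so $\dim H^1=\dim H^2$.

Since $M$ is self-dual, $H^2=M/\sum_iM^{r_i}$ is dual to the space of $X\in M$ on which every $r_i$ acts by $-1$.
This space is zero for $M=\R$, and for $M=U$ by irreducibility.
For $M=\End(U)$, such an $X$ anticommutes with every $r_i$.
Its kernel is then $T$-invariant, so $X$ is zero or invertible.
If it were invertible, $r_1$ would be conjugate to $-r_1$, whereas their traces are $1$ and $-1$.
Hence $H^2=0$ and $H^1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{theorem}[Theorem \ref{thm:C}]\label{thm:hyperbolic}
Let $d\geq7$, $k\geq k_0(d)$ and $\Gamma=T*W_k$.
Then $\Hom(\Gamma,\PGL(d,\R))$ has a non-empty open subset in which every representation
\begin{enumerate}
\item is naively convex cocompact, is a quasi-isometric embedding, and has Zariski-dense image;
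\item is not convex cocompact, and is not $P_j$-Anosov for any $1\leq j\leq d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $O_*$ be the cone of Lemma \ref{lem:model} with $L_1=L$, and let $K=\{(u,u,0)\mid u\in L\}$.
Then $(O_*,K)$ is a cocompact pair for $T$.
Let $B\subset L$ be the cone over the interior of the fundamental triangle, and let $\cN=B\times L\times N$.
The $T$-translates of $\cN$ are pairwise disjoint.
Since $N\neq0$, Lemma \ref{lem:model} shows that $\cN$ meets infinitely many exposed rays.

By Lemma \ref{lem:rigid} and Weil's theorem, every representation close to $\rho_0$ is conjugate to $\rho_0$ by an element close to the identity.
So $(O_*,\cN)$ is a window for $\rho_0$, with $O=O_*$ in (W2).
Let $\rho_1$ be the extension given by Proposition \ref{prop:criterion}.
Every $\rho$ close enough to $\rho_1$ satisfies (1), where the quasi-isometric embedding comes from Lemma \ref{lem:basic}~(2).

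For (2), we compare the eigenvalue gaps of two elements of infinite order.
First take $\gamma\in T$ of infinite order.
Since $\rho|_T$ is conjugate to $\rho_0$, the moduli of the eigenvalues of $\rho(\gamma)$ are, up to a common factor,
\[\lambda,\ \lambda,\ 1,\dots,1,\ \lambda^{-1},\ \lambda^{-1}\qquad\text{with }\lambda>1.\]
So $\rho$ can be $P_j$-Anosov only for $j\in\{2,d-2\}$.

Next take the product of two distinct generators of $W_k$.
It acts by a product of two reflections, which has determinant one and fixes pointwise a subspace of codimension two.
The moduli of its eigenvalues are therefore
\[\mu,\ 1,\dots,1,\ \mu^{-1}\qquad\text{with }\mu\geq1.\]
So $\rho$ can be $P_j$-Anosov only for $j\in\{1,d-1\}$.

As $d\geq7$, no $j$ meets both requirements.
In particular $\rho$ is not $P_1$-Anosov.
Since $\Gamma$ is word hyperbolic, Theorem \ref{thm:DGK} shows that $\rho$ is not convex cocompact.
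\end{proof}

\begin{thebibliography}{DGK+21}

\bibitem[Ben60]{Benzecri}
J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem[BPS19]{BPS}
J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[DGK24a]{DGK}
J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompact actions in real projective geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024); arXiv:1704.08711.

\bibitem[DGK24b]{DGKcomb}
J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Combination theorems in convex projective geometry}, arXiv:2407.09439.

\bibitem[DGK+21]{DGKLM}
J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee and L. Marquis, \emph{Convex cocompactness for Coxeter groups}, arXiv:2102.02757.

\bibitem[GW12]{GW}
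O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[IZ21]{IZflat}
M. Islam and A. Zimmer, \emph{A flat torus theorem for convex co-compact actions of projective linear groups}, J. Lond. Math. Soc. \textbf{103} (2021); arXiv:1907.03277.

\bibitem[IZ24]{IZ}
M. Islam and A. Zimmer, \emph{Convex co-compact representations of 3-manifold groups}, J. Topol. \textbf{17} (2024); arXiv:2009.05191.

\bibitem[Lab06]{Labourie}
F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[Tso24]{Tsouvkas}
K. Tsouvkas, \emph{Robust quasi-isometric embeddings inapproximable by Anosov representations}, arXiv preprint, 2024.

\bibitem[Vin71]{Vinberg}
\`E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. \textbf{5} (1971), 1083--1119.

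\bibitem[Wei64]{Weil}
A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964), 149--157.

\bibitem[Zim21]{Zimmer}
A. Zimmer, \emph{Projective Anosov representations, convex cocompact actions, and rigidity}, J. Differential Geom. \textbf{119} (2021), 513--586.

\end{thebibliography}

\end{document}
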